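\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Symp}{\op{Sp}}
\newcommand{\Bun}{\op{Bun}}
\newcommand{\Parbun}{\op{Parbun}}
\newcommand{\gr}{\op{gr}}
\newcommand{\rk}{\op{rk}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

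\begin{document}

\title[Effective generation of the section ring]{On effective generation of the section ring of the determinant of cohomology line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a stable curve of genus $g$ with $n$ irreducible components. We prove that the section ring of the determinant of cohomology on $\Bun_{\SL(r)}(C)$ is generated in degrees at most $4r^4gn(r-1)^n$, and that the base $r-1$ cannot be lowered. For a simple, simply connected group, the largest degree needed over $\Mbar_g$ grows polynomially with $g$ in type C, and exponentially in every other type.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected complex algebraic group, and let $C$ be a stable curve of genus $g\ge 2$. The stack $\Bun_G(C)$ of principal $G$-bundles carries a line bundle $\ml$ of level one. For $G=\SL(r)$, and for $G=\Symp(r)$ with $r$ even, it is the determinant of cohomology $\mc{D}$ of the standard representation. Belkale and Gibney \cite[Theorem 1.1]{BG} proved that
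$$\sA^C_G=\bigoplus_{\ell\ge 0}H^0(\Bun_G(C),\ml^{\otimes \ell})$$
is finitely generated when $G=\SL(r)$, with no bound on the degrees of the generators. For a graded algebra $A$, write $\beta(A)$ for the least $b$ such that $A$ is generated in degrees at most $b$.

Our main result makes their theorem effective, with the optimal exponential rate.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $r\ge2$ and $C$ has $n$ irreducible components, then
$$\beta(\sA^C_{\SL(r)})\le 4r^4gn\,(r-1)^n.$$
\item For $r\ge 3$ and $n\ge 2$, there is a stable curve $C$ with $n$ components and genus less than $3n/2$ such that
$$\beta(\sA^C_{\SL(r)})\ge (r-1)^{n-1}.$$
If $r\ge 4$, this inequality holds for every chain of $n$ smooth curves of positive genus.
\end{enumerate}
\end{theorem}

The Hilbert function of $\sA^C_G$ is the same for all curves of genus $g$, so one might not expect $\beta$ to vary much. Yet for $r\ge4$ it is $O(g)$ on irreducible curves, and $(r-1)^{g+O(\log g)}$ on a chain of $g$ elliptic curves.

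A bound of the same shape holds for all groups, and with marked points. Let $\sA^{C,\vec p}_G$ be the sum of the spaces of conformal blocks of a stable pointed curve over all levels and weights, graded by the level (Section \ref{notation}).

\begin{theorem}\label{allG}
There is a constant $c=c(G)$ with the following property. If $(C,\vec p)\in\Mbar_{g,k}$ has $n$ components, then $\sA^{C,\vec p}_G$ is generated in levels at most $c^n(g+k)$, and it has rational singularities.
\end{theorem}

Finite generation of this algebra, without bounds, was proved by Moon and Yoo in type A \cite{MY}, by Wilson in types A and C for $k=0$ \cite{W}, and by Zhang and Zhou for the classical groups \cite{ZZ}.

We also determine the groups for which exponential growth occurs. Let $\beta_G(g)$ be the maximum of $\beta(\sA^C_G)$ over $[C]\in\Mbar_g$.

\begin{theorem}\label{dich}
\begin{enumerate}
\item If $G=\Symp(r)$, including $\SL(2)$ and $\op{Spin}(5)$, then $g-1\le\beta_G(g)\le 8r^4g^2$.
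\item For every other $G$ there is a constant $c$ such that $2^{\lfloor 2g/3\rfloor-1}\le \beta_G(g)\le c^g$.
\end{enumerate}
\end{theorem}

The exact polynomial factors, and the exact base of the exponential in terms of $g$, are not determined here. See Section \ref{history}.

\subsection{Applications}
The first application extends the flat family of \cite[Theorem 1.2]{BG} and controls the singularities of its fibers.

\begin{corollary}\label{family}
The sheaf of algebras $\bigoplus_\ell\mathbb{V}(\mathfrak{g},\ell)^*$ of conformal blocks on $\Mbar_g$ is generated in degrees at most $\beta_G(g)$. Its $\op{Proj}$ is flat and projective over $\Mbar_g$, and every fiber is an integral variety with rational singularities.
\end{corollary}

By \cite[Theorem 1.4]{BG}, for each $C$ there is a level $\ell$ such that $\bigoplus_m H^0(\Bun_{\SL(r)}(C),\mc{D}^{\otimes m\ell})$ is the section ring of an ample line bundle on a projective variety. For $r=2$ one can take $\ell=2$. The second application shows that no uniform choice exists in higher rank.

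\begin{corollary}\label{level}
On the curves constructed for Theorem \ref{main}(2), every such $\ell$ is divisible by $(r-1)^{n-1}$.
\end{corollary}

\subsection{Outline of the proof of Theorem \ref{main}}
We first show that the ring is integral over its sections of small degree (Section \ref{SLsection}). As in \cite{BG}, a summand in the factorization formula selects a polarization $a$ of $C$, and is controlled by the $a$-semistable torsion free sheaves. The polarizations for which one such sheaf is semistable form a polytope. We show that its vertices have denominator at most $2(r-1)^n$, and we produce a nonvanishing theta function at each vertex (Section \ref{sheaves}). Section \ref{parabolic} gives a less precise version of this for all groups.

Next we show that the ring has rational singularities (Section \ref{ratsection}). The Brian\c{c}on--Skoda theorem then turns integrality into generation, at the cost of one factor of the dimension.

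For the lower bound, we fix a bundle on the normalization and let the gluing maps vary in a torus. Sections become Laurent polynomials, and we arrange for their Newton polytope to have a vertex with a large denominator (Section \ref{lower}).

\section{Factorization and two algebraic lemmas}
Here we recall the factorization formula, and give the criteria for integrality and generation used later.

\subsection{Notation}\label{notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Let $W$ be the Weyl group, $\theta$ the highest root, $\rho$ the half sum of the positive roots, and $h^\vee$ the dual Coxeter number. The invariant form with $(\theta,\theta)=2$ embeds the coroot lattice $Q^\vee$ in the weight lattice. The alcove $\Alc$ is the set of real dominant $\mu$ with $(\mu,\theta)\le 1$. We write $V_{\lambda^*}=V_\lambda^*$.

For a smooth connected curve $X$ and a finite set $\Sigma\subset X$, let $\Parbun_G(X,\Sigma)$ be the stack of bundles $E$ with a flag in $E_x/B$ for each $x\in\Sigma$. Its line bundles are the $\ml(\ell,\lambda)$, indexed by a level $\ell\in\mathbb{Z}$ and weights $\lambda=(\lambda_x)$ \cite{LS}. They have no sections unless $\ell\ge0$ and all $\lambda_x\in\ell\Alc$. By the Borel--Weil theorem, a section assigns to each bundle $E$ a linear map
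$$\bigotimes_{x\in\Sigma}E_x(V_{\lambda_x})\to \ml_E^{\otimes\ell},$$
and its value at a choice of flags is the restriction to the product of the highest weight lines. If $E$ is induced from a $T$-bundle of degree $\delta\in Q^\vee$, then $T$ acts on $\ml_E$ with weight $-\delta$.

Now let $(C,\vec p)\in\Mbar_{g,k}$ have normalization $\nu:X_1\sqcup\dots\sqcup X_n\to C$, with $X_i$ of genus $g_i$. A node $e$ has preimages $e',e''$. Let $\Sigma$ consist of these preimages and the marked points. Put $\Sigma_i=\Sigma\cap X_i$ and $\mc{P}=\prod_i\Parbun_G(X_i,\Sigma_i)$. On $\mc{P}$ we use line bundles with the same level on every factor, and we pull them back to define
$$\sA=\sA_G^{C,\vec p}=\bigoplus_{\ell,\vec\lambda}H^0(\Parbun_G(C,\vec p),\ml(\ell,\vec\lambda)).$$
This is the algebra of conformal blocks \cite[Theorem 1.3]{BG}, \cite{BF}. Let $\sA_\ell$ be its level $\ell$ part, and $\sB_\sigma$ the subalgebra generated by the $\sA_\ell$ with $\ell\le\sigma$.

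\subsection{Factorization}
Call $\lambda=(\lambda_x)_{x\in\Sigma}$ \emph{matched} if $\lambda_{e''}=\lambda_{e'}^*$ for every node. By \cite[\S6]{BG},
\begin{equation}\label{fact}
\sA_\ell=\bigoplus_{\lambda\text{ matched}}\sA_{\ell,\lambda},\qquad \sA_{\ell,\lambda}\cong H^0(\mc{P},\ml(\ell,\lambda)).
\end{equation}
To evaluate $s\in\sA_{\ell,\lambda}$ at a bundle $E$ on $C$, one applies $s(\nu^*E)$ to the invariant tensors in the spaces $E_e(V_{\lambda_{e'}})\otimes E_e(V_{\lambda_{e''}})$.

Filter $\sA$ by $\sum_e(\lambda_{e'},2\rho^\vee)$, where $2\rho^\vee$ is the sum of the positive coroots. The leading term of a product is its Cartan component. This gives Manon's degeneration \cite{M}:
\begin{equation}\label{graded}
\gr\sA\cong\bigoplus_{\ell,\ \lambda\text{ matched}}H^0(\mc{P},\ml(\ell,\lambda))\quad\text{as algebras.}
\end{equation}
If $\gr\sA$ is finite over the algebra generated by the leading terms of some homogeneous elements of $\sA$, then by induction on the filtration $\sA$ is finite over the algebra generated by those elements.

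The dimension of $\sA_\ell$ depends only on $g$ and $k$ \cite{TUY}. On an irreducible rational curve, a section on $\mc{P}$ is determined by its value at the trivial bundle. Hence
\begin{equation}\label{growth}
\dim\sA_\ell\le\Big(\sum_{\lambda\in\ell\Alc}(\dim V_\lambda)^2\Big)^{g+k}=O\big(\ell^{(g+k)\dim G}\big).
\end{equation}

\subsection{Integrality and generation}
Throughout, $\kappa\supset\mathbb{C}$ is an algebraically closed field, $R=\kappa[[t]]$, and $v$ is the valuation of $K=\kappa((t))$. A \emph{generic arc} of a smooth irreducible stack is a $K$-point lying over its generic point.

\begin{lemma}\label{valuative}
Let $\sB$ be an algebra generated by finitely many sections of line bundles on a smooth irreducible stack, and let $s$ be a nonzero section of a line bundle. Suppose that for each generic arc there are $j\ge1$ and a nonzero $b\in\sB$, in the same line bundle as $s^j$, with $v(s^j/b)\ge0$. Then $s$ is integral over $\sB$.
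\end{lemma}
\begin{proof}
Trivialize the line bundles on a smooth irreducible chart $U$. This embeds $\sB[s]$ in a field $\mathbb{C}(U)(\tau)$, where the variables $\tau$ record the line bundle. If $s$ is not integral, then $1/s$ is not a unit of $\sB[1/s]$. So some discrete valuation of this field is nonnegative on $\sB$ and negative on $s$. Embedding its valuation ring in some $R$ gives a generic arc that violates the hypothesis.
\end{proof}

In checking the hypothesis we may replace $t$ by a root of $t$. The next lemma is a standard use of the Brian\c{c}on--Skoda theorem; see \cite{S} for its tight closure form.

\begin{lemma}\label{skoda}
Let $A$ be a finitely generated graded domain of dimension $d\ge1$, with $A_0=\mathbb{C}$ and rational singularities. If $A$ is integral over the subalgebra generated in degrees at most $\sigma$, then $\beta(A)\le d\sigma$.
\end{lemma}
\begin{proof}
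The ideal $I$ generated by $A_1,\dots,A_\sigma$ is primary to the irrelevant ideal. By Lipman and Teissier \cite[Theorem 2.1]{LT}, it contains the integral closure of $I^d$. An element $s\in A_\ell$ with $\ell>d\sigma$ satisfies an equation $s^j+b_1s^{j-1}+\dots+b_j=0$, where $b_i$ has degree $i\ell$ and is a polynomial in elements of degree at most $\sigma$. Thus $b_i\in I^{id}$. So $s\in I$, and $s$ is a sum of products of elements of lower degree.
\end{proof}

\section{Semistable sheaves and theta functions}\label{sheaves}
In this section $C$ is any connected nodal curve of genus $g$ with $n$ components, and $r\ge2$.

\subsection{Notation}
For a coherent sheaf $\mf$ with rank $r_i(\mf)$ on the $i$th component, and $a\in\mathbb{R}^n$, put
$$\chi_a(\mf)=\chi(\mf)+\sum_i a_ir_i(\mf).$$

\begin{definition}
A torsion free sheaf $\me$ is $a$-semistable if $\chi_a(\me)=0$ and $\chi_a(\mf)\le0$ for all $\mf\subset\me$. It is $a$-stable if the inequality is strict for $0\ne\mf\ne\me$.
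\end{definition}

Up to the sign of $a$, this is the linear semistability of \cite[\S3]{BG}. A semistable sheaf has a Jordan--H\"older filtration with stable factors. A vector bundle $F$ has \emph{slope $a$} if its degree on the $i$th component is $a_i\rk F$. In that case $\chi(\mf\otimes F)=\rk F\cdot\chi_a(\mf)$.

Write $\mc{D}(\me)=\det R\Gamma(\me)^{-1}$. Filter $F$ by line bundles $\mc{O}(D_j)$, with each $D_j$ supported at smooth points, and write $\sum D_j=\sum_p d_pp$. For flat families of torsion free sheaves we obtain a functorial isomorphism
\begin{equation}\label{twist}
\mc{D}(\me\otimes F)\cong\mc{D}(\me)^{\otimes\rk F}\otimes\bigotimes_p(\det\me_p)^{-d_p}.
\end{equation}
If $F$ has slope $a$ and $\sum a_i=g-1$, the canonical section of the left side therefore defines a \emph{theta function}
$$\vartheta_F\in H^0(\Bun_{\SL(r)}(C),\mc{D}^{\otimes\rk F}).$$
It is nonzero at $E$ exactly when $E\otimes F$ has no cohomology.

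\subsection{Nonvanishing}
The following dimension count is modeled on the one used for smooth curves, as in \cite{PR}.

\begin{lemma}\label{bpf}
Let $\me$ be an $a$-semistable sheaf on $C_\kappa$ with all $r_i(\me)\le r$. Suppose that $Na\in\mathbb{Z}^n$ for an integer $N\ge1$, and let $m\ge 2nr^2$. Then there is a bundle $F$ on $C$, of rank $mN$ and slope $a$, such that $\me\otimes F$ has no cohomology.
\end{lemma}
\begin{proof}
The bundles of this rank and slope form a smooth irreducible stack, and those defined over $\mathbb{C}$ are dense. So it suffices to show that $H^0(\me\otimes F)=0$ for general $F$, and we may assume that $\me$ is stable.

Suppose the general value of $h^0(\me\otimes F)$ is $h\ge1$. Over a suitable smooth chart $U$, the pairs $(F,\varphi:F^*\to\me)$ form a vector bundle of rank $h$. Taking cokernels gives a rational map from this bundle to a Quot scheme of $\me$. At a general point, let $\mc{I}\ne0$ and $\mc{Q}$ be the image and cokernel of $\varphi$. The differential takes values in $\op{Hom}(\mc{I},\mc{Q})$.

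A vector in its kernel is a deformation of $(F,\varphi:F^*\to\mc{I})$. Its class in $H^1(\mc{E}nd\,F)$ maps to zero in $H^1(\mc{I}\otimes F)$, and the deformation of $\varphi$ is then unique up to $H^0(\mc{I}\otimes F)$. The map on $H^1$ is onto, because $F^*\to\mc{I}$ is. So the kernel has dimension at most $\dim U+\chi(\mc{I}\otimes F)$. With $\delta=-\chi_a(\mc{I})$, we get
\begin{equation}\label{count}
1\le h\le \dim\op{Hom}(\mc{I},\mc{Q})-mN\delta.
\end{equation}
This rules out $\mc{I}=\me$, so $\delta\ge1/N$ by stability.

Semistability gives $\chi_a\le\delta$ on subsheaves of $\mc{Q}$, and $\chi_a\ge-\delta$ on quotients of $\mc{I}$. In particular the torsion of $\mc{Q}$ has length at most $\delta$. Let $D$ consist of one general point on each component, and put $j=\lfloor2\delta\rfloor+1$. If $\mc{J}$ is the image of a map $\mc{I}\to\mc{Q}(-jD)$, then $\mc{J}(jD)\subset\mc{Q}$. Hence $-\delta+j\sum_ir_i(\mc{J})\le\delta$, and $\mc{J}$ is torsion.

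Vanishing along $jD$ imposes at most $jnr^2/4$ conditions on a map $\mc{I}\to\mc{Q}$, and $\mc{I}$ is locally generated by $2r$ elements. Therefore
$$\dim\op{Hom}(\mc{I},\mc{Q})\le(2\delta+1)\frac{nr^2}{4}+2r\delta\le N\delta\Big(\frac{3nr^2}{4}+2r\Big)\le mN\delta,$$
which contradicts \eqref{count}.
\end{proof}

\subsection{The polytope of polarizations}

\begin{proposition}\label{vertices}
Let $\me$ be torsion free, of rank $r$ on every component. The $a$ for which $\me$ is $a$-semistable form a rational polytope $\Pi(\me)$. Each vertex $a$ satisfies $Na\in\mathbb{Z}^n$ for some $1\le N\le2(r-1)^n$.
\end{proposition}
\begin{proof}
One inequality for each multirank suffices to define $\Pi(\me)$. The set is bounded, since $\sum a_i$ is fixed and a subsheaf supported on the $i$th component bounds $a_i$ from above.

At a vertex $a$, the multiranks of the subsheaves with $\chi_a=0$ span $\mathbb{Q}^n$. They are sums of multiranks of the Jordan--H\"older factors $\me_j$. So the matrix $\mathsf{M}=(r_i(\me_j))$ has independent rows, each with sum $r$. Since $a\mathsf{M}=(-\chi(\me_j))_j$ is integral, the next lemma applies.
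\end{proof}

\begin{lemma}
Let $\mathsf{M}$ be a matrix of nonnegative integers with $n$ independent rows, each with sum $r$. If $a\mathsf{M}$ is integral, then $Na$ is integral for some $1\le N\le2(r-1)^n$.
\end{lemma}
\begin{proof}
Put $q=r-1$. Call a row \emph{special} if it has the form $q\mathbf{e}_j+\mathbf{e}_{j'}$, where $j=j'$ is allowed. View the special rows as the edges of a graph whose vertices are the columns. By independence, each connected component is a tree or contains exactly one cycle.

The components with a cycle give a square, block diagonal submatrix, say of size $u$, and its rows vanish in all other columns. Deleting these rows and columns leaves $n-u$ independent rows. From them choose a nonsingular square submatrix $\mathsf{M}'$ of size $n-u$. We may take $N=N_0|\det\mathsf{M}'|$, where $N_0$ is the least common multiple of the determinants of the blocks. We show that $N_0\le2q^u$ and $|\det\mathsf{M}'|\le q^{n-u}$.

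Strip the leaves from a block and expand along its cycle. The determinant is $\pm q^y((-q)^z-1)$, where $z\ge1$ and $y+z$ is at most the size of the block. If $q=1$ this is $\pm2$. If $q\ge2$, each value of $z$ needs to be counted only once in $N_0$, so
$$N_0\le q^u\prod_{z\text{ odd}}(1+2^{-z})\le q^u\exp(2/3)<2q^u.$$

The special rows of $\mathsf{M}'$ form a forest on its columns. The number of trees, counting isolated columns, equals the number of nonspecial rows. Consider a tree $\tau$ with $b$ edges. The maximal minor of its rows that omits column $j$ is $\pm q^{b_j}$, where $b_j$ counts the edges whose entry $q$ is at the end farther from $j$. Eliminating the special rows gives
$$|\det\mathsf{M}'|=q^{\#\{\text{special rows of }\mathsf{M}'\}}\,|\det\mathsf{Y}|.$$
Here $\mathsf{Y}$ has a row $y$ for each nonspecial row $x$, with entries $y_\tau=\sum_{j\in\tau}\pm q^{b_j-b}x_j$. By Hadamard's inequality, it suffices to show that $\|y\|\le q$.

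This is clear if $\sum x_j\le q$. Otherwise $\sum x_j=q+1$, all $x_j\le q-1$, and $q\ge2$. In each tree, $b_j=b$ for at most one $j$. Let $w$ be the sum of the $x_j$ over all remaining columns. Then
$$\|y\|^2\le\max_\tau|y_\tau|\cdot\sum_\tau|y_\tau|\le\Big(q-1+\frac wq\Big)\Big(q+1-w+\frac wq\Big)\le q^2,$$
because the two factors have sum at most $2q$.
\end{proof}

\section{Sections of small degree for $\SL(r)$}\label{SLsection}
Here $G=\SL(r)$ and there are no marked points. Weights are vectors in $\mathbb{R}^r$ whose coordinates sum to zero.

\begin{proposition}\label{SLint}
Every $s\in\sA_{\ell,\lambda}$ is integral over $\sB_\sigma$ for $\sigma=4nr^2(r-1)^n$. If all $\lambda_x$ are self-dual, one can take $\sigma=4nr^2$.
\end{proposition}

\subsection{Notation}
Assume $s\ne0$ and $\ell>0$. As $\lambda_{e'}\in\ell\Alc$, there are rational numbers with $\epsilon_{e'}+\epsilon_{e''}=1$ such that all coordinates of all weights of $V_{\lambda_{e'}}$ lie in $[-\ell\epsilon_{e''},\ell\epsilon_{e'}]$. In the self-dual case we take both to be $1/2$. Following \cite[\S7]{BG}, put
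$$a_i=g_i-1+\sum_{x\in\Sigma_i}\epsilon_x,\qquad\text{so that}\quad\sum a_i=g-1.$$

Let $E$ be the vector bundle on $C_K$ given by a generic arc. Fix an isomorphism $\mc{D}(E)\cong K$, so that sections have valuations. A \emph{model} is an $R$-flat extension $\me$ of $E$ to $C_R$ whose special fiber $\me_0$ is torsion free. The double dual of any coherent extension is a model.

Define integers $d$ and $f_i$ by $\mc{D}(\me)=t^dR$, and by $\det\me=t^{-f_i}\mc{O}$ over the smooth part of the $i$th component. Set
$$\phi_a(\me)=d+\sum_ia_if_i.$$
Suppose $F$ has slope $a'$ and $\me_0\otimes F$ has no cohomology. Then the canonical section generates $\mc{D}(\me\otimes F)$, and \eqref{twist} gives
\begin{equation}\label{thetaval}
v(\vartheta_F)=\rk F\cdot\phi_{a'}(\me).
\end{equation}

\subsection{Step (1): A bound on poles}
This step is a short form of the pole calculation in \cite[\S7]{BG}.

\begin{lemma}\label{pole}
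Every model satisfies $\ell\phi_a(\me)\le v(s)$.
\end{lemma}
\begin{proof}
After extracting a root of $t$, we may assume that $r$ divides every $f_i$. Write $f_x=f_i$ for $x\in X_i$. The sheaf $\widetilde\me=(\nu^*\me)^{**}$ is reflexive on a regular surface, so it is locally free. The map $\me\to\nu_*\widetilde\me$ is injective on the special fiber, so its cokernel is $R$-flat. At a node $e$, the cokernel is therefore the lattice $Q_e=\widetilde\me_{e'}+\widetilde\me_{e''}\subset E_e$, and
$$\mc{D}(\me)=\mc{D}(\widetilde\me)\otimes\bigotimes_e\det Q_e.$$

The bundles $t^{f_i/r}\widetilde\me|_{X_i}$ form an $\SL(r)$-bundle $\me'$ on the normalization, defined over $R$. Write $\mc{D}(\me')=t^{d'}R$. Choose a basis $u_j$ of $\me'_{e'}$ such that the $t^{m_{e,j}}u_j$ form a basis of $\me'_{e''}$. Then $\sum_jm_{e,j}=0$, and
\begin{equation}\label{dformula}
d=d'+\sum_if_i(1-g_i)+\sum_e\sum_j\min\Big(-\frac{f_{e'}}r,\ m_{e,j}-\frac{f_{e''}}r\Big).
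\end{equation}

In these two bases, the invariant tensor at $e$ has coefficients $t^{(\eta,m_e)}$, where $\eta$ runs over the weights of $V_{\lambda_{e'}}$. Let $\eta_e$ be a weight that minimizes $(\eta,m_e)$. Since $s$ is regular on the family $\me'$,
$$v(s)\ge\ell d'+\sum_e(\eta_e,m_e).$$
The numbers $p_j=\epsilon_{e''}+\eta_{e,j}/\ell$ lie in $[0,1]$. Bound the $j$th minimum in \eqref{dformula} by the average of its two entries with weights $1-p_j$ and $p_j$. The node $e$ then contributes at most $-\epsilon_{e'}f_{e'}-\epsilon_{e''}f_{e''}+(\eta_e,m_e)/\ell$. Thus $\phi_a(\me)\le d'+\sum_e(\eta_e,m_e)/\ell$, as required.
\end{proof}

\subsection{Step (2): A semistable model}
The values of $\phi_a$ lie in a discrete subgroup of $\mathbb{Q}$, and they are bounded above by Lemma \ref{pole}. Choose a model $\me$ that maximizes $\phi_a$. We have $\chi_a(\me_0)=0$, and we claim that $\me_0$ is $a$-semistable.

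If not, it has a torsion free quotient $\mc{Q}$ with $\chi_a(\mc{Q})<0$. As in Langton's argument \cite{L}, the kernel of $\me\to\mc{Q}$ is another model. Its invariants are $d-\chi(\mc{Q})$ and $f_i-r_i(\mc{Q})$. So $\phi_a$ increases by $-\chi_a(\mc{Q})$, a contradiction.

\subsection{Step (3): Proof of Proposition \ref{SLint}}
Write $a=\sum c_ja^{j}$ as a rational convex combination of vertices of $\Pi(\me_0)$. By Proposition \ref{vertices} and Lemma \ref{bpf}, there are bundles $F_j$ of slope $a^j$ and rank at most $4nr^2(r-1)^n$ such that $\me_0\otimes F_j$ has no cohomology. For sufficiently divisible $J$, put
$$b=\prod_j\vartheta_{F_j}^{\,J\ell c_j/\rk F_j}\in\sB_\sigma.$$
It has degree $J\ell$. Since $\phi_a$ is affine in $a$, Eq \eqref{thetaval} and Lemma \ref{pole} give $v(b)=J\ell\phi_a(\me)\le v(s^J)$. Now apply Lemma \ref{valuative}.

In the self-dual case $2a$ is integral, and we use instead a single bundle of slope $a$ and rank $4nr^2$. \qed

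\section{Sections of small degree for arbitrary groups}\label{parabolic}
We return to an arbitrary $G$ and allow marked points.

\begin{proposition}\label{Gint}
There is a constant $c=c(G)$ such that $\sA$ is integral over $\sB_\sigma$ for $\sigma=c^n$.
\end{proposition}

\subsection{Notation and basic results}
Let $X$ be smooth and connected, and let $\bE\in\Parbun_G(X,\Sigma)$ have underlying bundle $E$. A formal frame at $x\in\Sigma$ is \emph{adapted} if it identifies the flag with $B$.

A reduction to the maximal parabolic subgroup of a fundamental weight $\omega$ is a line subbundle $M\subset E(V_\omega)$ whose fibers are highest weight lines. In a suitable adapted frame at $x$, it is the constant line of some weight $\omega_x\in W\omega$. For $\mu\in\Alc^\Sigma$, put
$$\deg_\mu M=\deg M+\sum_{x}(\omega_x,\mu_x).$$
Then $\bE$ is \emph{$\mu$-semistable} if $\deg_\mu M\le0$ for all reductions, and \emph{$\mu$-stable} if all these inequalities are strict. For rational $\mu$ we use the following standard facts; see \cite{TW,BS,H,K} and \cite[\S8]{AHH}.
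\begin{enumerate}
\item[(P1)] If a section of $\ml(\ell,\ell\mu)$ with $\ell>0$ is nonzero at $\bE$, then $\bE$ is $\mu$-semistable.
\item[(P2)] If all $(\mu_x,\theta)<1$, then a $\mu$-semistable $K$-point extends over $R$ with $\mu$-semistable special fiber, after extracting a root of $t$.
\item[(P3)] If all $\mu_x$ are interior to $\Alc$, the semistable locus is the quotient stack of a smooth variety by a reductive group, and has a projective good quotient $Z$. Some $\ml(\ell,\ell\mu)$ with $\ell>0$ descends to an ample bundle on $Z$. Over the image of the stable locus the quotient is geometric, with finite stabilizers.
\end{enumerate}

We recall the covering construction of \cite[\S2]{TW} and \cite{BS}, in a form valid on the closed alcove. Suppose all $N\mu_x\in Q^\vee$. Choose a connected cyclic cover $Y\to X$ of degree $N$, totally ramified over $\Sigma$ and possibly branched elsewhere. Let $u$ be a coordinate on $Y$ over $x$ such that $u^N$ is a coordinate on $X$. Pull back $E$, and reglue it by multiplying an adapted frame by $u^{-N\mu_x}$.

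Two adapted frames differ by an element $\gamma$ of the Iwahori subgroup. We have $u^{N\mu_x}\gamma u^{-N\mu_x}\in G[[u]]$, because $0\le(\alpha,\mu_x)\le1$ for positive roots $\alpha$. So we obtain a morphism
$$\Psi:\Parbun_G(X,\Sigma)\to\Bun_G(Y).$$
Comparing weights at $T$-bundles with $T$-fixed flags shows that $\Psi^*\ml=\ml(N,N\mu)$.

Reductions $M$ of $E$ correspond to Galois invariant reductions of $\Psi(\bE)$, of degree $N\deg_\mu M$. The Harder--Narasimhan reduction is invariant. Hence $\bE$ is $\mu$-semistable exactly when $\Psi(\bE)$ is semistable. In that case all vector bundles associated to $\Psi(\bE)$ are semistable of degree zero \cite{RR}.

\begin{lemma}\label{parbpf}
Put $b=4h^\vee(\dim G)^2$. If $\bE$ is $\mu$-semistable and all $N\mu_x\in Q^\vee$, then some section of $\ml(bN,bN\mu)$ is nonzero at $\bE$.
\end{lemma}
\begin{proof}
Lemma \ref{bpf} on $Y$ gives a theta function of degree $2(\dim G)^2$ that is nonzero at $\op{ad}\Psi(\bE)$. The adjoint representation pulls $\mc{D}$ back to $\ml^{\otimes2h^\vee}$. Now pull back along $\Psi$.
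\end{proof}

\subsection{The polytope of weights}
The point of the next lemma is that its bound does not depend on $\Sigma$.

\begin{lemma}\label{tight}
Let $\bE$ be $\mu$-semistable with $\mu$ rational, and let $\Phi_x$ be the smallest face of $\Alc$ containing $\mu_x$. The reductions with $\deg_\mu M=0$ give at most $q=\sum_\omega\dim V_\omega$ distinct functions $\mu'\mapsto\deg_{\mu'}M$ on $\prod_x\Phi_x$.
\end{lemma}
\begin{proof}
Fix a fundamental weight $\omega$, and put $\mc{V}=\Psi(\bE)(V_\omega)$. Use an adapted frame to grade the fiber of $\mc{V}$ over $x$ by the restrictions of weights to the direction space of $\Phi_x$. A change of frame acts on this fiber through $T$ and the root groups with $(\alpha,\mu_x)\in\mathbb{Z}$. These roots are constant on $\Phi_x$, so the grading is well defined.

A reduction with $\deg_\mu M=0$ gives a line subbundle of $\mc{V}$ of degree zero. Its fiber over $x$ is homogeneous, with grade the restriction of $\omega_x$. The tuple of grades determines the function $\deg_{\mu'}M$ on $\prod\Phi_x$, since this function vanishes at $\mu$. It therefore suffices to show that such subbundles with distinct tuples are linearly independent.

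Suppose $M_1,\dots,M_p$ are independent and $M_0$ depends on them. By semistability, $\bigoplus_{j\ge1} M_j$ is a subbundle, and it contains $M_0$. Some projection $M_0\to M_j$ is nonzero, hence an isomorphism. Over each $x$, a generator of $M_0$ is then a combination of independent homogeneous vectors in which the generator of $M_j$ occurs. So $M_0$ and $M_j$ have the same tuple.
\end{proof}

For $\bE\in\mc{P}(\kappa)$, let $\Pi(\bE)$ be the set of matched $\mu\in\Alc^\Sigma$ for which every component of $\bE$ is semistable. It is a rational polytope, as there are finitely many possible tuples $(\omega_x)$.

\begin{lemma}\label{parvertices}
There is a constant $c_1=c_1(G)$ such that each vertex $\mu$ of $\Pi(\bE)$ satisfies $N\mu\in(Q^\vee)^\Sigma$ for some $1\le N\le c_1^n$.
\end{lemma}
\begin{proof}
Take affine coordinates on each simplex $\Phi_x$, with one vertex as origin and the others as unit points. Use one set of coordinates for each node and each marked point. The vertex $\mu$ is the only solution of the equations $\deg_{\mu'}M=0$ that it satisfies. By Lemma \ref{tight}, each component supplies at most $q$ equations. Choose a nonsingular square subsystem; its size is at most $qn$.

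After multiplication by an integer depending only on $G$, this system is integral, and the coefficients of the unknowns are bounded in terms of $G$. An unknown belongs to at most two components, so it occurs in at most $2q$ equations. Hadamard's inequality, applied to the columns, bounds the determinant by the $n$th power of a constant. Cramer's rule gives the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{Gint}}\label{Gproof}
Let $s$ be a nonzero section of $\ml(\ell,\ell\mu)$ on $\mc{P}$, with $\ell>0$ and $\mu$ matched. A generic arc is $\mu$-semistable by (P1). It is also $0$-semistable, since the trivial bundle is. So it is $(1-\epsilon)\mu$-semistable for $0<\epsilon<1$. By (P2) we may extend it over $R$ with $(1-\epsilon)\mu$-semistable special fiber $\bE$. For small rational $\epsilon$ this implies that $\bE$ is $\mu$-semistable, because the positive values of $\deg_\mu$ are bounded away from zero.

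Write $\mu$ as a rational convex combination of vertices of $\Pi(\bE)$. By Lemmas \ref{parvertices} and \ref{parbpf}, each vertex gives a section of level at most $bc_1^n$ that is nonzero at $\bE$. A suitable monomial in these sections lies in the same line bundle as a power of $s$, and generates that line bundle over $R$.

By Lemma \ref{valuative}, $\gr\sA$ is integral over the subalgebra generated in levels at most $bc_1^n$. It lies in a finitely generated field, so it is finite over that subalgebra. The same then holds for $\sA$. \qed

\section{Rational singularities}\label{ratsection}

\begin{proposition}\label{rational}
The algebras $\gr\sA$ and $\sA$ are finitely generated and have rational singularities.
\end{proposition}

We follow Moon and Yoo \cite{MY} and Zhang and Zhou \cite{ZZ} in realizing the algebra of a smooth curve as the Cox ring of a variety of Fano type. For this we need a codimension estimate at the anticanonical weight, valid in all types.

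\subsection{A codimension estimate}

\begin{lemma}\label{codim}
Let $X$ be smooth and connected of genus $g_X$, let $|\Sigma|\ge6$, and take all $\mu_x=\rho/h^\vee$. Outside a closed subset of codimension at least two, every point of $\Parbun_G(X,\Sigma)$ is $\mu$-stable and has only central automorphisms.
\end{lemma}
\begin{proof}
Let $\mc{H}\subset\op{ad}E$ be the subsheaf preserving the flags, so that $H^1(\mc{H})$ is the tangent space at $\bE$.

Let $M$ be a reduction with $\deg_\mu M\ge0$, and let $\xi=c\omega$, with $c>0$, be the corresponding fundamental coweight. It grades $\mathfrak{g}$. For $1\le j\le(\theta,\xi)$, the reduction defines a quotient of $\op{ad}E$ with fiber $\mathfrak{g}/\mathfrak{g}_{>-j}$. Let $\mc{N}_j$ be the image of $\mc{H}$ in this quotient.

The ranks of the quotients add up to $2(\rho,\xi)$. Their degrees add up to $-h^\vee c\deg M$, because $\sum_{\alpha>0}(\alpha,\xi)\alpha=h^\vee\xi$. The colengths of the $\mc{N}_j$ at $x$ add up to
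$$\sum_{\alpha>0}\max\big(0,(\alpha,c\omega_x)\big)=c(\rho,\omega_x)+(\rho,\xi).$$
Therefore
$$\sum_j\chi(\mc{N}_j)=-h^\vee c\deg_\mu M-(\rho,\xi)(2g_X-2+|\Sigma|)\le-4(\rho,\xi)\le-2(\theta,\xi).$$
So some $\chi(\mc{N}_j)\le-2$. As $\mc{N}_1$ surjects onto $\mc{N}_j$, we get $h^1(\mc{N}_1)\ge2$.

A deformation of $\bE$ along which $M$ deforms, keeping its positions relative to the flags, lies in the kernel of the surjection $H^1(\mc{H})\to H^1(\mc{N}_1)$. The pairs $(\bE,M)$ form countably many families. By generic smoothness, the nonstable locus has codimension at least two.

Now let $\gamma$ be a noncentral automorphism of a stable $\bE$. It has finite order. Let $\mathfrak{m}\subset\op{ad}E$ be the sum of its eigenbundles with eigenvalue different from $1$. This bundle is self-dual, of rank $2m\ge2$, and $\mc{H}\cap\mathfrak{m}$ has colength $m$ at each point of $\Sigma$. Hence $h^1(\mc{H}\cap\mathfrak{m})\ge m(2g_X-2+|\Sigma|)\ge4$. A deformation along which $\gamma$ extends is $\gamma$-invariant, so generic smoothness applies again.
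\end{proof}

\subsection{Proof of Proposition \ref{rational}}
For a smooth connected curve, put
$$\mathscr{R}(X,\Sigma)=\bigoplus_{\ell,\lambda}H^0(\Parbun_G(X,\Sigma),\ml(\ell,\lambda)).$$
First suppose $|\Sigma|\ge6$, and let $Z$ be the moduli space in (P3) for $\mu_x=\rho/h^\vee$. The stable bundles with only central automorphisms form a gerbe over a smooth open subset $Z^\circ\subset Z$. The preimage of a divisor in the normal variety $Z$ contains a divisor. So by Lemma \ref{codim}, the complement of $Z^\circ$ has codimension at least two.

A line bundle on the gerbe descends to $Z^\circ$ if the center of $G$ acts trivially on it, and has no sections otherwise. Thus $\mathscr{R}(X,\Sigma)$ is the Cox ring of $Z$.

The anticanonical bundle of the stack is $\ml(2h^\vee,(2\rho)_x)$, so $-K_Z$ is $\mathbb{Q}$-Cartier and ample. As a reductive quotient of a smooth variety, $Z$ is then klt \cite{BGLM}. A small $\mathbb{Q}$-factorialization of $Z$ is of Fano type and has the same Cox ring. The Cox ring of a $\mathbb{Q}$-factorial variety of Fano type is finitely generated \cite{BCHM} and has log terminal singularities \cite[Theorem 1.1]{GOST}. In particular it has rational singularities.

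Finite generation and rational singularities pass to tensor products, and to rings of torus invariants \cite{Bo}. If $|\Sigma|<6$, add points and take the part of weight zero at the new points. This gives both properties for every $\mathscr{R}(X,\Sigma)$. By \eqref{graded}, $\gr\sA$ is a ring of torus invariants in $\bigotimes_i\mathscr{R}(X_i,\Sigma_i)$, so it has them too.

The Rees algebra of the filtration is then finitely generated and positively graded. It has a homogeneous nonzerodivisor $z$ with quotient $\gr\sA$. By Elkik's theorem \cite{E}, it has rational singularities at its vertex, and hence everywhere. Inverting $z$ gives $\sA[z^{\pm1}]$, and the proposition follows. \qed

\section{Effective generation}
Here we prove all the upper bounds. By \eqref{growth}, Proposition \ref{rational} and Lemma \ref{skoda},
\begin{equation}\label{master}
\sA\text{ integral over }\sB_\sigma\quad\Longrightarrow\quad\beta(\sA)\le\big((g+k)\dim G+1\big)\sigma.
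\end{equation}

\subsection{Proofs of Theorems \ref{main}(1) and \ref{allG}}
For $G=\SL(r)$ and $k=0$, the first factor in \eqref{master} is at most $r^2g$. So Theorem \ref{main}(1) follows from \eqref{fact} and Proposition \ref{SLint}. Theorem \ref{allG} follows from Propositions \ref{Gint} and \ref{rational}, after enlarging the constant. Since $n\le2g-2$ when $k=0$, it gives the upper bound in Theorem \ref{dich}(2). \qed

\subsection{The upper bound in type C}
Embed $G=\Symp(r)$ in $\SL(r)$ compatibly with tori and Borel subgroups. This is an isometry on Cartan subalgebras, and it identifies the alcove of $G$ with the self-dual part of the alcove of $\SL(r)$. Let $\sB\subset\gr\sA_G^C$ be the image, under restriction, of the part of $\gr\sA^C_{\SL(r)}$ with self-dual weights. That part is a ring of torus invariants, so $\sB$ is finitely generated.

The map $\Psi$ commutes with the embedding. So a $\mu$-semistable $G$-bundle remains $\mu$-semistable as an $\SL(r)$-bundle. By Lemma \ref{parbpf} for $\SL(r)$, some section of a bundle $\ml(\ell,\ell\mu)$ with $\ell>0$ lies in $\sB$ and is nonzero at it. The argument of Section \ref{Gproof} now shows that $\gr\sA^C_G$ is finite over $\sB$.

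The $\SL(r)$-module $V_{\ell\mu}$ restricts to the sum of the $G$-module $V_{\ell\mu}$ and modules with lower highest weights. Hence the nonzero sections spanning $\sB$ are leading terms of restrictions of elements in the self-dual summands of $\sA^C_{\SL(r)}$. It follows that $\sA^C_G$ is finite over the algebra generated by these restrictions. By Proposition \ref{SLint}, they are integral over $\sB_\sigma$ for $\sigma=4nr^2$. So \eqref{master} gives $\beta(\sA^C_G)\le4r^4gn\le8r^4g^2$. \qed

\section{Generators of large degree}\label{lower}
Here we prove the lower bounds. There are no marked points.

\subsection{Restriction to a torus of gluings}\label{torus}
Let $\SL(r)\to G$ be the homomorphism given by a subsystem of long roots of type $A_{r-1}$, for instance the identity. It is an isometry on Cartan subalgebras and pulls $\ml$ back to $\mc{D}$.

Fix $\SL(r)$-bundles $E_i$ on the $X_i$, with formal frames at the points of $\Sigma$. Given diagonal matrices $\tau=(\tau_e)$ in $\SL(r)$, identify the frame at $e''$ with the frame at $e'$ times $\tau_e$. This gives a bundle $E_\tau$ on $C$. For $s\in\sA_\ell$, the value $s(E_\tau)$ is a Laurent polynomial in $\tau$. We index its monomials $\prod\tau_e^{\eta_{e'}}$ by tuples $\eta=(\eta_x)$ of weights of $\SL(r)$, with $\eta_{e''}=-\eta_{e'}$.

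On each summand of \eqref{fact}, the coefficient of $\eta$ is found by applying $s$ to the part of the invariant tensors that has weight $\eta_x$ at each $x$. So every exponent that occurs satisfies the following two conditions.
\begin{enumerate}
\item[(a)] The coordinates of $\eta_x$ differ by integers of absolute value at most $\ell$.
\item[(b)] Suppose $E_i=L_i\oplus A_i$ with $L_i$ a line bundle. Suppose that at each $x\in\Sigma_i$ the frame vector with index $j(x)$ spans $L_i$, and the others span $A_i$. Then $\sum_{x\in\Sigma_i}\eta_{x,j(x)}=-\ell\deg L_i$.
\end{enumerate}
Condition (a) is the level bound. Condition (b) is equivariance under the automorphisms that act by $z^{r-1}$ on $L_i$ and by $z^{-1}$ on $A_i$.

\subsection{Exponential lower bounds}
Let $r\ge3$ and $n\ge2$. Take smooth curves $X_1,\dots,X_n$ of positive genus. Join $X_j$ to $X_{j+1}$ by a node $e_j$, with $e_j'\in X_{j+1}$. If $r=3$, also join $X_j$ to $X_{j+1}$ by an \emph{extra node} for $j=n-2,n-4,\dots$. In that case each of $X_2,\dots,X_{n-1}$ meets exactly one extra node, and $X_n$ meets none. Call the resulting stable curve $C$.

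\begin{proposition}\label{point}
There is an algebra homomorphism $\varepsilon:\sA^C_G\to\mathbb{C}$ that is nonzero in some positive degree, and vanishes on $\sA_\ell$ unless $(r-1)^{n-1}$ divides $\ell$.
\end{proposition}

\begin{proof}
\emph{Step 1: The weights.} If $r\ge4$, let $b_{n-1},b_{n-2},\dots,b_1$ be $1,2,1,2,\dots$. If $r=3$, let all $b_j=1$. For numbers $z_j\in(0,1)$ to be chosen, put
$$\mu_{e_j'}=(z_j,\underbrace{0,\dots,0}_{r-1-b_j},\underbrace{1,\dots,1}_{b_j})-\frac{z_j+b_j}{r}(1,\dots,1).$$
Both indicated blocks are nonempty. At an extra node put $\mu_{e'}=(-\frac13,-\frac13,\frac23)$, with the first two coordinates as one block and the third as the other. Always put $\mu_{e''}=-\mu_{e'}$. Let $j(x)=2$ at the points $e_j''$, and $j(x)=1$ elsewhere. We require
\begin{equation}\label{integrality}
\sum_{x\in\Sigma_i}\mu_{x,j(x)}\in\mathbb{Z}\qquad(2\le i\le n).
\end{equation}

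For $i=n$ this holds with $z_{n-1}=1/(r-1)$. For $i=j+1<n$, it says that $(r-1)z_j+z_{j+1}$ is an integer in a prescribed class modulo $r$. The class is $b_j-b_{j+1}=\pm1$ if $r\ge4$. If $r=3$ it is again $\pm1$, because of the extra node. Let $c_j\in\{1,r-1\}$ represent it, and define
$$z_j=\frac{c_j-z_{j+1}}{r-1}.$$
By descending induction, $z_j$ lies in $(0,1)$ and has exact denominator $(r-1)^{n-j}$.

\emph{Step 2: The bundles.} Fix $N$ with all $N\mu_x$ integral, and take cyclic covers $Y_i\to X_i$ as in Section \ref{parabolic}. We construct $E_i$, with frames, whose regluing on $Y_i$ by the $u^{-N\mu_x}$ is flat unitary. For $i\ge2$ it will split as in (b).

The curve $X_i$ has positive genus, and every element of a special unitary group is a commutator. So $X_i\setminus\Sigma_i$ carries an $\op{SU}(r)$ local system whose local monodromies have exponents $\mu_x$. For $i\ge2$, condition \eqref{integrality} lets us take it to be a sum of unitary local systems of ranks $1$ and $r-1$, the first with exponents $\mu_{x,j(x)}$.

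The pullback to $Y_i$ extends to an equivariant flat unitary bundle. Over each $x$, choose a formal frame, compatible with the splitting, that becomes Galois invariant after multiplication by $u^{N\mu_x}$. Regluing by $u^{N\mu_x}$ and descending gives $E_i$ with its frames. Flat line bundles have degree zero, so
\begin{equation}\label{degL}
\sum_{x\in\Sigma_i}\mu_{x,j(x)}=-\deg L_i\qquad(2\le i\le n).
\end{equation}

\emph{Step 3: The homomorphism.} For $s\in\sA_\ell$, let $\varepsilon(s)$ be the coefficient of the exponent $\ell\mu$ in $s(E_\tau)$. By (a) it vanishes unless $\ell z_1\in\mathbb{Z}$, that is, unless $(r-1)^{n-1}$ divides $\ell$.

For an exponent $\eta$ in degree $\ell$, let $\psi_e(\eta)$ be the average of the last block of $\eta_{e'}$ minus the average of the preceding block. By (a), $\psi_e(\eta)\le\ell=\psi_e(\ell\mu)$. Suppose equality holds at every node. Then $\eta-\ell\mu$ vanishes at the extra nodes, and equals $w_j(r-1,-1,\dots,-1)$ at $e_j'$ for some number $w_j$. By (b) and \eqref{degL}, we have $w_{n-1}=0$ and $(r-1)w_j+w_{j+1}=0$. Hence $\eta=\ell\mu$.

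So the linear form $\sum_e\psi_e$ is strictly larger at $\ell\mu$ than at any other exponent in degree $\ell$. This makes $\varepsilon$ multiplicative.

\emph{Step 4: Nonvanishing.} We need only the cases $G=\SL(r)$ and $r=3$, and we assume we are in one of them. Then $|(\alpha,\mu_x)|\le1$ for every root $\alpha$ of $G$. This is clear for roots of $\SL(r)$. When $r=3$, any other root pairs with the long roots of $\SL(3)$ to give $0$ or $\pm1$. It therefore restricts to zero or to plus or minus a coordinate, and the bound holds again.

Choose $w_x\in W$ with $\mu_x^+=w_x^{-1}\mu_x\in\Alc$. The tuple $\mu^+$ is matched. Give the $G$-bundle induced by $E_i$ the flags $w_xB$. Its image under $\Psi$ is flat unitary, so it is $\mu^+$-semistable. Lemma \ref{parbpf} gives $s\in\sA_{\ell,\ell\mu^+}$, with $\ell>0$, that is nonzero on the product of the extremal weight vectors of weights $\ell\mu_x$.

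No other weight of $V_{\ell\mu_x^+}$ restricts to $\ell\mu_x$ on the torus of $\SL(r)$, since it would be longer than an extremal weight. Hence $\varepsilon(s)\ne0$.
\end{proof}

\noindent\emph{Convention.} Proposition \ref{point} is asserted, and used, only in the two cases of Step 4.

\subsection{Proofs of Theorems \ref{main}(2) and \ref{dich}(2)}
Any homogeneous generating set contains an element of positive degree on which $\varepsilon$ is nonzero. Thus $\beta(\sA_G^C)\ge(r-1)^{n-1}$. With elliptic components, $C$ has genus $n$ if $r\ge4$, and genus $n+\lfloor(n-1)/2\rfloor<3n/2$ if $r=3$. This proves Theorem \ref{main}(2).

If $G$ is not symplectic, its long roots contain a subsystem of type $A_2$. For $g\ge3$, take $r=3$ and $n=\lfloor2g/3\rfloor$, and raise the genus of $X_1$ until $C$ has genus $g$. This gives the lower bound in Theorem \ref{dich}(2), which is trivial for $g=2$. \qed

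\subsection{The lower bound in type C}
Let $G=\Symp(r)$. We may assume $g\ge3$. Let $m=2d+1$ be the odd member of $\{g-1,g\}$. Form a curve $C$ of genus $g$ by attaching $m$ smooth tails of positive genus to $X_0=\mathbb{P}^1$.

Take $E_0=\mc{O}(d)\oplus\mc{O}(-d)$. On each tail take $E_i=M_i\oplus M_i^{-1}$, with $\deg M_i=0$ and $M_i^2\not\cong\mc{O}$. Glue these to an $\SL(2)$-bundle $E$, so that the fiber of $\mc{O}(d)$ goes to a line other than the fibers of $M_i^{\pm1}$.

We claim that $E$ is $a$-stable for $a_i=g_i-1+|\Sigma_i|/2$. A saturated subsheaf $\mf$ is given by subbundles $F_i\subset E_i$, and
$$\chi_a(\mf)=\sum_i\deg F_i+\sum_e\Big(\frac{\dim F_{e'}+\dim F_{e''}}2-\dim(F_{e'}+F_{e''})\Big).$$
The term at $e$ is zero if $F_{e'}=F_{e''}$, and at most $-1/2$ otherwise. If $F_0=\mc{O}(d)$, each tail together with its node contributes at most $-1/2$, so $\chi_a(\mf)\le d-m/2<0$. In all other cases every term is at most zero. If they all vanish, then $\mf$ has constant rank, and $\deg F_0=0$ forces this rank to be $0$ or $2$. This proves the claim.

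The same formula shows that $\mc{O}_C$ is $a$-stable. Stability is open in the hyperplane $\sum a_i=g-1$, so both bundles are stable for some $a'$ with odd denominator. Lemma \ref{bpf} then gives a theta function of odd degree that is nonzero at the symplectic bundle $E\oplus\mc{O}^{r-2}$. Hence any homogeneous generating set of $\sA^C_G$ contains an element $s$ of odd degree $\ell$ that is nonzero there.

Apply Section \ref{torus} to $\SL(2)\subset G$, with frames that diagonalize $E_0$ and give $E$ at $\tau=1$. Some exponent $\eta$ occurs in $s(E_\tau)$. Write $\eta_x=(y_x,-y_x)$ for $x\in X_0$. The automorphism $-1$ of the bundle on a tail acts trivially on $\mc{D}$, so $y_x\in\mathbb{Z}$. As $\ell$ is odd, (a) gives $|y_x|\le(\ell-1)/2$. By (b),
$$\ell d\le m(\ell-1)/2,$$
which says that $\ell\ge m\ge g-1$. This completes the proof of Theorem \ref{dich}. \qed

\section{Applications}

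\subsection{Application One: Proof of Corollary \ref{family}}
The graded pieces of the sheaf of algebras are vector bundles \cite{TUY}, and its fibers are the rings $\sA^C_G$. So it is generated in degrees at most $\beta_G(g)$, by Nakayama's lemma. Its $\op{Proj}$ is flat because the graded pieces are flat. Each fiber is the quotient by $\mathbb{G}_m$ of an open subset of the integral scheme $\op{Spec}\sA^C_G$. It has rational singularities by Proposition \ref{rational} and \cite{Bo}. \qed

\subsection{Application Two: Proof of Corollary \ref{level}}
Suppose $\bigoplus_m\sA_{m\ell}$ is the section ring of an ample line bundle $\mc{N}$ on a projective variety. The homomorphism $\varepsilon$ of Proposition \ref{point} defines a point of that variety. For all large $m$, the bundle $\mc{N}^{\otimes m}$ is generated at this point, so $\varepsilon(\sA_{m\ell})\ne0$. Thus $(r-1)^{n-1}$ divides $m\ell$ for all large $m$, and so it divides $\ell$. \qed

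\section{History and open questions}\label{history}

\subsection{Earlier work on generators}
The finite generation theorems of \cite{BG,MY,W,ZZ} give no degree bounds, and Moon and Yoo list effective generation among the open problems. For $\SL(2)$, explicit generators were found by Castravet and Tevelev for the pointed line \cite{CT}, by Abe for a general curve \cite{A}, and by Manon for a general pointed curve \cite{M}. A bound for general curves need not hold at special ones, as Theorem \ref{dich}(1) illustrates.

Both lower bounds have relatives elsewhere. The phylogenetic semigroups, which give toric degenerations of the algebra for $\SL(2)$, can need generators of degree linear in the genus \cite{BBKM}. This does not bound $\beta(\sA)$ from below, since a degeneration may need more generators than the algebra itself. Derksen and Makam \cite{DM} used chains to obtain exponential lower bounds for semi-invariants of quivers, and the recursion in Proposition \ref{point} is similar in spirit.

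\subsection{What remains open}
Theorem \ref{main} determines the exponential rate in $n$, but leaves a polynomial gap.

\begin{question}
For $r\ge3$, is $\beta(\sA^C_{\SL(r)})\le c(r)(r-1)^n$ for all stable curves with $n$ components?
\end{question}

For $r=2$ the answer is no, by Theorem \ref{dich}(1). In terms of the genus alone, and for fixed $r\ge4$, our results place $\beta_{\SL(r)}(g)$ between $(r-1)^{g-1}$ and $(r-1)^{2g+O(\log g)}$.

\begin{question}
Does $\beta_G(g)^{1/g}$ converge, and to what limit? In type C, is $\beta_G(g)$ bounded by a linear function of $g$?
\end{question}

\end{document}
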